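\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def \Z {\mathbb Z}
\newcommand{\HWP}{\mathrm{HWP}}
\newcommand{\cay}{\mathrm{cay}}
\newcommand{\ci}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{A solution to the Hamilton-Waterloo Problem\\ with one even cycle length\\ and one odd cycle length at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For even $v$, the uniform Hamilton-Waterloo problem is to factorize the complete graph $K_v$ into a $1$-factor, $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors. When $\alpha,\beta>0$, this requires that $M$ and $N$ divide $v$ and that $\alpha+\beta=\frac{v-2}{2}$.

For cycle lengths of opposite parity, the general constructions found so far need $M$ and $N$ to have a common divisor, and $v$ to be a proper multiple of their least common multiple. We prove that the necessary conditions are sufficient, without exception, for every odd $M\geq 7$ and every even $N\geq4$.
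\end{abstract}

\section{Introduction}

Graphs in this paper are finite, and they are simple unless loops or double edges are explicitly introduced. We write $C_\ell$ for a cycle of length $\ell$ and $tG$ for $t$ disjoint copies of a graph $G$. The graph $G[n]$ has vertex set $V(G)\times\Z_n$, two vertices being adjacent when their first coordinates are adjacent in $G$. The symbol $K_v^*$ stands for the complete graph $K_v$ if $v$ is odd, and for $K_v$ minus a perfect matching if $v$ is even.

A \emph{$k$-factor} is a $k$-regular spanning subgraph, and a \emph{$C_\ell$-factor} is a $2$-factor all of whose cycles have length $\ell$. A \emph{factorization} is a partition of the edge set into factors. It is \emph{Hamiltonian} if every factor is a Hamiltonian cycle. The Oberwolfach Problem seeks a factorization of $K_v^*$ into copies of one given $2$-factor. For $C_\ell$-factors the answer is known, both in complete graphs and in complete equipartite graphs.

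\begin{theorem}[\cite{AH,ASSW,HS}]\label{OP}
Let $\ell\geq3$ divide $v$. Then $K_v^*$ has a $C_\ell$-factorization, unless $\ell=3$ and $v\in\{6,12\}$.
\end{theorem}

\begin{theorem}[\cite{Liu}]\label{Liu}
Let $\ell\geq 3$ divide $tz$, where $t\geq2$ and $(t-1)z$ is even, and let $\ell$ be even if $t=2$. Then $K_t[z]$ has a $C_\ell$-factorization, unless $(\ell,t,z)$ is one of $(3,3,2)$, $(3,6,2)$, $(3,3,6)$, $(6,2,6)$.
\end{theorem}

The Hamilton-Waterloo Problem allows two kinds of factor. We let $\HWP(v;M,N)$ be the set of pairs $(\alpha,\beta)$ such that $K_v^*$ factorizes into $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors. A pair of positive integers can belong to this set only if
\begin{equation}\label{nec}
M\mid v,\qquad N\mid v,\qquad \alpha+\beta=\left\lfloor\tfrac{v-1}{2}\right\rfloor .
\end{equation}
Probabilistic methods show that \eqref{nec} is sufficient once $v$ exceeds an unspecified constant \cite{GJKKO,KS}. For the problem at all orders, most cases have been settled when $M$ and $N$ are both odd \cite{BDT1,BDT2} or both even \cite{BD,BDD,BDTe}. The survey \cite{Survey} gives a full account.

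Lengths of opposite parity have proved harder. The starting point of this paper is the first of the following three results, due to Burgess, Danziger and Traetta.

\begin{theorem}\label{known}
Let $M\geq3$ be odd, let $N\geq 4$ be even, and put $L=\mathrm{lcm}(M,N)$. Conditions \eqref{nec} are sufficient in each of these cases.
\begin{enumerate}
\item {\rm\cite{BDT}} $M\mid N$, $v>6N>36M$ and $\beta\geq3$.
\item {\rm\cite{KP}} $N=2^kx$ with $x$ odd, $\gcd(M,N)\geq3$, $v=2^kLt$ for an integer $t\geq3$, and $\alpha,\beta\neq1$.
\item {\rm\cite{BDPT}} $M>3$, $\gcd(M,N)\geq3$, and $v=4Lt$ for an integer $t\notin\{1,2,4,6\}$.
\end{enumerate}
\end{theorem}

None of these applies when $v=L$, or when $M$ and $N$ are coprime. In the coprime case the known constructions fix one length to be small: the problem is almost solved for $N=4$ \cite{KO,OO} and for $N=8$ \cite{WC}. We remove all such restrictions as soon as the odd length is at least $7$.

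\begin{theorem}\label{main}
Let $M\geq7$ be odd, let $N\geq4$ be even, and let $v,\alpha,\beta$ be positive integers. Then $(\alpha,\beta)\in\HWP(v;M,N)$ if and only if $M\mid v$, $N\mid v$ and $\alpha+\beta=\frac{v-2}{2}$.
\end{theorem}

For opposite parities this leaves only the odd lengths $3$ and $5$, which our method does not reach.

The proof regards $K_v$ as $K_{v/2}$ with every vertex doubled. By a lemma of H\"aggkvist \cite{Hagg}, each Hamiltonian cycle of $K_{v/2}$ yields two $C_N$-factors, whatever the arithmetic relation between $M$ and $N$. The difficulty lies with the odd cycles, because $C_M[2]$ has no $C_M$-factorization. We overcome it by covering the edges of a subgraph of $K_{v/2}$ twice with overlapping $M$-cycles and lifting them together. A single further $C_N$-factor is obtained by trading edges with the $1$-factor.

Section \ref{prelim} sets up these tools. Section \ref{pieces} factorizes the pieces into which we cut $K_v$, the central result being Lemma \ref{core}. Section \ref{small} treats small values of $v/M$ and of $\alpha$, and Section \ref{final} proves Theorem \ref{main}.

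\section{Preliminaries}\label{prelim}

From now on $M\geq7$ is odd, $q=\frac{M-1}{2}$, and $N\geq 4$ is even.

\subsection{Cayley graphs}

For a subset $D$ of an abelian group $\Gamma$, the Cayley graph $\cay(\Gamma,D)$ joins two elements when their difference lies in $\pm D$. It is a \emph{circulant} if $\Gamma$ is cyclic. We abbreviate $\cay(\Z_M,D)$ to $\ci{D}$, with the convention that $0\in D$ puts a loop at each vertex.

\begin{theorem}\label{ham}
\begin{enumerate}
\item {\rm\cite{BFM}} Connected $4$-regular Cayley graphs on finite abelian groups have Hamiltonian factorizations.
\item {\rm\cite{Dean}} So do connected $6$-regular circulants of odd order.
\item {\rm\cite{Thomason}} A $4$-regular graph with a Hamiltonian factorization has a second one.
\end{enumerate}
\end{theorem}

For a divisor $g$ of $M$ we always write $\mu=M/g$. Let $B_g\cong\mu K_g$ be the graph joining the elements of $\Z_M$ that are congruent modulo $\mu$. In particular, $B_1$ has no edges.

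\begin{lemma}\label{KM}
Let $g<M$ divide $M$. Then $K_M-B_g$ has a Hamiltonian factorization containing $\ci2$, $\ci4$ and $H_0$, where
\[
H_0=\begin{cases}(0,1,2,3,4,7,8,5,6)&\text{if }(M,g)=(9,1),\\ (0,1,\ldots,M-1)&\text{otherwise.}\end{cases}
\]
It also has one containing $\ci1$ and $\ci2$.
\end{lemma}

\begin{proof}
Remove the three listed cycles. If $M=7$ or $(M,g)=(9,3)$, nothing is left. If $(M,g)=(9,1)$, the cycle $(0,3,6,7,1,4,5,2,8)$ is left.

For $M\geq11$ we are left with the differences in $\{1,\ldots,q\}$ other than $1,2,4$ and the multiples of $\mu$. If $\mu=5$, we first remove $\ci{3,6,7}$ using Theorem \ref{ham}(b). Consecutive remaining differences are then $1$ or $2$ apart. We pair them in increasing order and apply Theorem \ref{ham}(a), which is possible since $M$ is odd. An unpaired difference equals $q$, which is coprime to $M$.

The last assertion follows on multiplying all vertices by $2^{-1}\in\Z_M$.
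\end{proof}

\subsection{Constructing factors from rows and labels}

We write $j_x$ for the element $(j,x)$ of $\Z_M\times\Z_n$, and say that it lies in \emph{part} $j$ and on \emph{level} $x$. Given a graph $A$ on the parts and a graph $B$ on the levels, $A\times B$ has the edges $j_xk_y$ with $jk\in E(A)$ and $xy\in E(B)$. Thus
\[
K_{Mn}=K_M[n]\cup(\ci0\times K_n),\qquad A[n]=nA\cup(A\times K_n),
\]
where $A$ is loopless and $nA$ consists of one copy of $A$ on each level.

We use two forms of the row-sum construction of \cite{BDT1,BDT2,BDT}. Let $H=(z_0,\ldots,z_{M-1})$ be a Hamiltonian cycle of $K_M$. A \emph{row} $r=(r_0,\ldots,r_{M-1})$ over $\Z_n$ is identified with the $2$-factor of $H[n]$ that joins $(z_j)_x$ to $(z_{j+1})_{x+r_j}$ for all $j$ and $x$. If $r$ has sum $\sigma$, its cycles meet part $z_0$ in the cosets of the subgroup generated by $\sigma$. So $r$ is a $C_M$-factor if $\sigma=0$, and a Hamiltonian cycle if $\sigma=1$. The rows of an $n\times M$ matrix factorize $H[n]$ when each column is a permutation of $\Z_n$.

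In the other direction, the \emph{label} $c\in\Z_M$ on an arc $xy$ between two levels denotes the matching $\{j_x(j+c)_y: j\in\Z_M\}$. A directed Hamiltonian cycle on the levels, whose labels add up to an element of order $g$, gives a $C_{gn}$-factor.

Since $M$ is odd, every $M$-cycle in $H[n]$ meets each part once. Hence any $C_M$-factor of $H[n]$ can be mapped to any other by permuting vertices within the parts, and removing it leaves a copy of $H\times K_n$. This is how the second graph in (b) below arises from the cited theorem.

\begin{theorem}\label{blow}
\begin{enumerate}
\item {\rm\cite{CNT,Pio}} $C_M[n]$ has a $C_M$-factorization if $n\neq2$.
\item {\rm\cite[Theorem 3.5]{BDT}} $C_M[n]$ and $C_M\times K_n$ have Hamiltonian factorizations.
\item {\rm(\cite{ASSW}; see \cite[Section 2.1]{Survey})} If $\ell$ is odd and $3\leq\ell\leq M$, then $\ci{0,1,2}\times C_\ell$ has a $C_M$-factorization. Hence so does the isomorphic graph $\ci{0,2,4}\times C_\ell$.
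\end{enumerate}
\end{theorem}

For the same values of $\ell$, the graph $C_M\times C_\ell$ also has a $C_M$-factorization. Indeed, it consists of the rows $r$ and $-r$ over $\Z_\ell$, where $r$ has entries $\pm1$ with integer sum $\ell$.

\begin{lemma}\label{hall}
Let all but two columns of an $n\times M$ matrix be given permutations of $\Z_n$. Then the other two columns can be filled with permutations so that all rows except one chosen row have prescribed sums.
\end{lemma}

\begin{proof}
By Hall's theorem \cite{Hall}, any $n$ elements $b_1,\ldots,b_n$ of $\Z_n$ with sum $0$ can be written as $b_i=x_i+y_i$, where $(x_i)$ and $(y_i)$ are permutations of $\Z_n$. All but one of the $b_i$ may be chosen freely.
\end{proof}

Following \cite{ASSW}, we will apply Theorem \ref{blow}(c) to a factorization into short odd cycles. Such factorizations are also constructed in \cite{ASSW,Liu}. We derive the form that we need.

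\begin{lemma}\label{short}
For every even $n\geq8$, the graph $K_n^*$ has a $2$-factorization in which every cycle has length $3$, $5$ or $7$.
\end{lemma}

\begin{proof}
For even $n\leq100$, the only unsolvable instances of the Oberwolfach Problem are $2C_3$ and $4C_3$ \cite{Deza,Salassa,Meszka}. This covers $n\leq100$, with $C_5\cup C_7$ used for $n=12$.

For $n>100$ we use induction. The intervals $[6p+3,8p]$, with $p\geq7$ a prime power, cover all integers from $45$ on. This is checked directly up to $p=25$, and for $p\geq25$ there is a prime between $p$ and $6p/5$ \cite{Nagura}. So $n/2-1=6p+t_1+t_2$ with $t_1,t_2\in\{0,3,4,\ldots,p\}$. Take a transversal design with eight groups of size $p$, and truncate two groups to sizes $t_1$ and $t_2$. Its blocks now have sizes $k\in\{6,7,8\}$.

Double every point. By the existence theorem for cycle frames \cite{BCDT}, $K_k[2]$ decomposes into $k$ $2$-regular graphs, one missing each doubled point and spanning the rest, with cycles of length $5$, $3$, $7$ for $k=6,7,8$ respectively. Place such a decomposition on each block. For a point $x$, the graphs missing $x$ in the blocks through $x$ together span everything outside the group of $x$. A group of size $t$ is thus missed by $t$ of these unions. Add two new vertices, and complete the $t$ unions with the $t$ factors of a copy of $K_{2t+2}^*$ on the doubled group and the new vertices, in which the new vertices are non-adjacent.
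\end{proof}

Finally, we recall a standard operation. A \emph{switch} exchanges two edges $p_1p_2,p_3p_4$ of one factor with the edges $p_1p_3,p_2p_4$ of another. If $p_1p_2$ and $p_3p_4$ lie on different cycles, the switch merges these cycles. If one cycle traverses them from $p_1$ to $p_2$ and from $p_3$ to $p_4$, we call the two edges \emph{parallel}, and the switch replaces this cycle by another on the same vertices. The same holds for $p_1p_3$ and $p_2p_4$.

\subsection{Doubling}

In $Y[2]$, the two copies $p,p'$ of a vertex of $Y$ are \emph{twins}. Let $I_0$ be the perfect matching of twins, and put $Y^+=Y[2]\cup I_0$. Thus $K_m^+=K_{2m}$.

The four edges over an edge of $Y$ form a straight matching, which preserves the second coordinate, and a crossed matching. A \emph{lift} of a subgraph of $Y$ is obtained by choosing one of these over each of its edges. A lift of an $\ell$-cycle with an even number of crossed matchings consists of two $\ell$-cycles, and we call it \emph{split}. Any other lift is a $2\ell$-cycle.

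\begin{lemma}\label{hagg}
Let $C$ be an $m$-cycle and $F$ a bipartite $2$-regular graph of order $2m$.
\begin{enumerate}
\item {\rm\cite{Hagg}} $C[2]$ factorizes into two copies of $F$.
\item If $X$ is a lift of $C$, then $X\cup I_0$ factorizes into a copy of $F$ and a $1$-factor.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (b), let $F$ have cycle lengths $2\ell_1,\ldots,2\ell_t$. Delete $t$ edges of $C$ so as to leave paths on $\ell_1,\ldots,\ell_t$ vertices. Over each path, $X$ has two paths, which we join at both ends by edges of $I_0$. This gives $F$, and its complement in the cubic graph $X\cup I_0$ is a $1$-factor.
\end{proof}

\begin{theorem}[\cite{BDD,BDP}; see {\cite[Section 2.2]{Survey}}]\label{ladder}
For even $m\geq8$, let $\Lambda_m$ be the graph on $\Z_m$ with edges $\{i,i+1\}$ for all $i$ and $\{i,i+3\}$ for even $i$. Then $\Lambda_m[2]$ factorizes into three copies of any bipartite $2$-regular graph of order $2m$ without $6$-cycles.
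\end{theorem}

If $m\equiv2\pmod 4$, then $\Lambda_m\cong\cay(\Z_m,\{1,m/2\})$, because $(0,3,4,7,8,\ldots)$ is a Hamiltonian cycle on which $2i$ and $2i+1$ are antipodal.

A \emph{double cover} of $Y$ is a list of cycles using every edge exactly twice. Two of its cycles are \emph{linked} if they share an edge. The cover is \emph{connected} if this relation defines a connected graph on its cycles.

\begin{lemma}\label{signs}
Let $C$ be a cycle in a connected double cover of $Y$. The cycles of the cover have lifts that partition the edges of $Y[2]$ and are all split, except possibly the lift of $C$. If $|E(Y)|$ is even, the lift of $C$ is split too.
\end{lemma}

\begin{proof}
For each edge, give its straight matching to one of its two cycles and its crossed matching to the other. Reversing this choice changes the parity of the number of crossed matchings in exactly these two cycles. Take a spanning tree of the linking graph, rooted at $C$, and work from the leaves to make every cycle other than $C$ even. The total number of crossed matchings is $|E(Y)|$, which gives the last statement.
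\end{proof}

\begin{lemma}\label{pairs}
\begin{enumerate}
\item Let $T,T'$ be edge-disjoint $M$-cycles on the same vertices. Then $(T\cup T')[2]$ factorizes into four $C_M$-factors, one of which is any prescribed split lift of $T$.
\item Let $r,s$ be edge-disjoint rows of sum $0$ on the same cycle $H$, with $r_0+r_1=s_0+s_1$. Then $(r\cup s)[2]$ factorizes into four $C_M$-factors, one of which is a lift of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Theorem \ref{ham}(c) gives a second Hamiltonian factorization of $T\cup T'$. Each of its cycles is linked to both $T$ and $T'$. Apply Lemma \ref{signs} to the four cycles, which cover $2M$ edges. Any two split lifts of $T$ differ by interchanging some twins, and this is an automorphism of $(T\cup T')[2]$.

(b) Exchanging the first two entries of $r$ with those of $s$ gives two more rows of sum $0$. For each $x$, the cycles of the four rows through $(z_0)_x$ form a connected double cover of a graph with $2M$ edges. Apply Lemma \ref{signs} to each of these covers.
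\end{proof}

We also need a way to deal with an unpaired cycle $C=(c_0,\ldots,c_{M-1})$. A \emph{fold} of $C$ at $c_0$ is a $2M$-cycle
\[
(u_0,u_1,\ldots,u_{M-1},u_M,w_{M-1},\ldots,w_1)
\]
in $C[2]$, where $u_0,u_M$ are the copies of $c_0$, and $u_j,w_j$ are the copies of $c_j$ in either order. Its complement in $C[2]$ is again a fold. It is obtained by interchanging $u_0$ with $u_M$, and $u_j$ with $w_j$ for all $j$ of one parity, which may be chosen freely.

For $1\leq t\leq q$, the \emph{cut at $t$} replaces
\[
u_tu_{t+1},\; w_{M-t-1}w_{M-t}\qquad\text{by}\qquad u_tw_{M-t-1},\; u_{t+1}w_{M-t}.
\]
It turns the fold into two $M$-cycles, one through each copy of $c_0$. In the \emph{middle cut}, where $t=q$, both new edges belong to $I_0$.

\begin{lemma}\label{fold}
Let $p_1p_2$ and $p_3p_4$ be edges of $C[2]$ lying over two disjoint parallel edges of the $M$-cycle $C$.
\begin{enumerate}
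\item $C[2]$ is the union of two folds $Z_1,Z_2$ such that replacing $p_1p_2,p_3p_4$ by $p_1p_3,p_2p_4$ is a cut of $Z_1$, and replacing $p_1p_2',p_3p_4'$ by $p_1p_3,p_2'p_4'$ is a cut of $Z_2$.
\item If $p_1p_3$ and $p_2p_4$ are parallel edges of a cycle $D$ that is edge-disjoint from $C^+$, then $C^+\cup D$ decomposes into a cycle on $V(D)$ together with two $C_M$-factors and a $1$-factor on $V(C^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the two edges from $C$ leaves two paths, exactly one of which has even length, say $2t$. Let $c_0$ be its midpoint. After interchanging the two given edges if necessary, we can name the copies so that $(p_1,p_2,p_3,p_4)=(u_t,u_{t+1},w_{M-t-1},w_{M-t})$. Let $Z_1$ be the resulting fold and $Z_2$ its complement. Since $t+1\equiv M-t\pmod 2$, part (a) follows. For (b), cut $Z_1$ by a switch with $D$, and make the middle cut of $Z_2$ by a switch with $I_0$.
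\end{proof}

\section{Factorizing doubled subgraphs of $K_{Mh}$}\label{pieces}

For the rest of the paper, $v=Mn$ with $n=2h$, and $F$ is a bipartite $2$-regular graph of order $v$. Unless stated otherwise, we take $K_v=K_{Mh}^+$, where $K_{Mh}$ has vertex set $\Z_M\times\Z_h$. For a regular spanning subgraph $G$ of $K_v$, we write
\[
G\to(\alpha,\beta)
\]
if $G$ factorizes into $\alpha$ $C_M$-factors, $\beta$ copies of $F$ and, when its degree is odd, one $1$-factor.

We begin with the pieces that will receive factors of one kind only.

\begin{lemma}\label{pure}
Let $H$ be a Hamiltonian cycle of $K_M$.
\begin{enumerate}
\item $H[h][2]\to(0,2h)$, and $H[h][2]\to(2h,0)$ if $h\geq2$.
\item $(H\times K_h)[2]\to(0,2h-2)$, and $(H\times K_h)[2]\to(2h-2,0)$ if $h\geq3$.
\item $(\ci{0,2,4}\times K_h)[2]\to(5h-5,0)$ if $h\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first half of (b) follow from Theorem \ref{blow}(a),(b) and Lemma \ref{hagg}(a). For $h\geq4$, we note that $(A\times K_h)[2]\cong A\times K_n^*$ and factorize $K_n^*$ by Lemma \ref{short}. The remaining claims then follow from Theorem \ref{blow}(c) and the remark after it. Finally, $H\times K_3$ consists of rows $r$ and $-r$, where $r=(1,-1,\ldots)$ has entries $\pm1$ with integer sum $3$, so Lemma \ref{pairs}(b) applies.
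\end{proof}

The next piece is the one in which the two kinds of factor are mixed.

\begin{lemma}\label{core}
Let $h\geq2$, let $H_0$ be either of the cycles in Lemma \ref{KM}, and put $Y=H_0[h]\cup h\ci{2,4}$. Then $Y^+\to(2h+4-\beta,\beta)$ whenever $0\leq\beta\leq2h$.
\end{lemma}

\begin{proof}
Write $\beta=2b+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $T_x$ and $T_x'$ be the copies of $\ci2$ and $\ci4$ on level $x$. Suppose first that $b\geq1$, and put $a=h-b$, so that $\varepsilon\leq a<h$.

\smallskip
\emph{Step 1: the rows.} We factorize $H_0[h]$ by a matrix whose row $t\in\Z_h$ consists of the first $M$ entries of
\[
(t,\;1-t,\;\pi(t),\;1-t,\;t,\;*,\;*,\;t,\;t+1,\;t,\;t,\ldots).
\]
Here $\pi$ is a permutation of $\Z_h$ with $\pi(1)=\varepsilon$ and, unless $(h,\varepsilon)=(2,1)$, with $\pi(0)=-1$. By Lemma \ref{hall}, we fill the starred columns so that rows $1,\ldots,a$ have sum $0$ and rows $a+1,\ldots,h-1$ have sum $1$.

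\smallskip
\emph{Step 2: making row $0$ Hamiltonian.} If $(h,\varepsilon)=(2,1)$, all entries of the matrix add up to $1$ and row $1$ has sum $0$, so row $0$ is already Hamiltonian. Otherwise let row $0$ have $e$ cycles, and give the cycle through $0_x$ the index $x$ modulo $e$. It contains the edge $0_x1_x$.

If $H_0=\ci1$, the edge $4_x5_x$ lies on cycle $x-1$. For $x=1,\ldots,e-1$, we switch $0_x1_x,4_x5_x$ with the parallel edges $0_x4_x,1_x5_x$ of $T_x'$. If $H_0$ is the exceptional $9$-cycle, the edge $5_x6_x$ lies on cycle $x+1$, and we switch $5_x6_x,0_x1_x$ with the parallel edges $5_x0_x,6_x1_x$ of $T'_x$ instead. In both cases the $e$ cycles merge into one, and each $T_x'$ remains an $M$-cycle on level $x$.

We now have $b$ Hamiltonian cycles. They give $2b$ copies of $F$ by Lemma \ref{hagg}(a).

\smallskip
\emph{Step 3: the $C_M$-factors.} Applying Lemma \ref{pairs}(a) to $T_x$ and $T_x'$ on every level gives four $C_M$-factors. One of them consists of split lifts of the $T_x$, which we are still free to prescribe. Next we pair up rows $1,\ldots,a$, leaving out row $1$ if $a$ is odd. The first two entries of every row add up to $1$, so each pair gives four $C_M$-factors by Lemma \ref{pairs}(b).

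If $\varepsilon=0$ and $a$ is even, we are done. If $\varepsilon=0$ and $a$ is odd, the cycle $C$ of row $1$ through $1_x$ has the parallel edges $1_x2_x$ and $3_x4_x$. For every $x$ we apply Lemma \ref{fold}(b) to $C$, taking for $D$ one cycle of the lift of $T_x$. This gives the last two $C_M$-factors and the $1$-factor.

\smallskip
\emph{Step 4: the case $\varepsilon=1$.} If $a$ is odd, we take split lifts of the cycles of row $1$ as one more $C_M$-factor, and let $X$ be the complementary lift. If $a$ is even, we let $X$ be the lift of row $1$ supplied by Lemma \ref{pairs}(b). In either case there are $2a+3$ $C_M$-factors besides $X$, and it remains to convert $X\cup I_0$.

Row $1$ has sum $0$ and entries $0,1,0$ on the path $1,2,3,4$. So its edge $1_x2_x$ lies on the cycle through $1_x$, and its edge $3_x4_x$ on the cycle through $1_{x-1}$. For $x=1,\ldots,h-1$, choose edges $p_1p_2$ and $p_3p_4$ of $X$ over these two edges. Prescribe the lift of $T_x$ so that one of its cycles contains $p_1,p_2,p_3,p_4$. This cycle has the parallel edges $p_1p_3,p_2p_4$, which we switch with $p_1p_2,p_3p_4$. We make the same switch on the twins of these four vertices. The lifts of the $T_x$ turn into another $C_M$-factor, while $X$ becomes a lift of a Hamiltonian cycle of $K_{Mh}$. Lemma \ref{hagg}(b) now gives the last copy of $F$ and the $1$-factor.

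\smallskip
Suppose finally that $b=0$. Lemmas \ref{pure}(a) and \ref{pairs}(a) settle $\beta=0$. For $\beta=1$, we permute vertices within the parts in the $C_M$-factorization of $H_0[n]$, so that one factor $X$ is a lift of a row with sum $0$ and entries $0,1,0$ on the path $1,2,3,4$. We then convert $X$ as in Step 4.
\end{proof}

Lemma \ref{pure}(c) puts the edges inside the parts into $C_M$-factors. The following lemma puts them into copies of $F$ instead.

\begin{lemma}\label{absorb}
Let $h\geq2$. Suppose that $h$ is odd, or that $F$ is a $C_N$-factor and $M\mid N$. Then for every odd positive $a\leq\lceil h/2\rceil$,
\[
(\ci{0,2}\times K_h)[2]\to(2a-2,\;3h-1-2a).
\]
\end{lemma}

\begin{proof}
If $h$ is even, write $N=2Ms$, so that $s\mid h$. Choose $\sigma\in\Z_h$ of order $2s$ if $s$ is odd, and of order $s$ if $s$ is even.

By Lemma \ref{hall}, we can factorize $\ci2[h]$ into rows $(t,-t,\ldots)$ as follows. There are $a$ rows of sum $0$. Among the other rows we single out $\rho_1,\ldots,\rho_{\lfloor h/2\rfloor}$. The sum of $\rho_1$ is not prescribed, $\rho_{h/2}$ has sum $\sigma$ if $h$ is even, and all remaining rows have sum $1$. (For $h=2$, the sum of $\rho_1$ is automatically $1=\sigma$.)

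Translating each part suitably, we may assume that one of the rows of sum $0$ is the zero row $h\ci2$. We discard it, leaving $\ci2\times K_h$. The translations preserve row sums, and the sum of the first two entries is still the same in all rows. So the other $a-1$ rows of sum $0$ give $2a-2$ $C_M$-factors by Lemma \ref{pairs}(b).

Let $G_d$ consist of $\rho_d$ and all edges $j_xj_{x+d}$. If $\rho_d$ has sum $\sigma_d$, then $G_d$ is the Cayley graph with generators $(1,0)$ and $(0,d)$ on the quotient of $\Z\times\Z_h$ by the subgroup generated by $(M,-\sigma_d)$. For $d<h/2$ it is $4$-regular, and it is connected since $d=1$ or $\sigma_d=1$. By Theorem \ref{ham}(a) and Lemma \ref{hagg}(a), these graphs and the unused rows of sum $1$ all yield copies of $F$.

It remains to factorize $G_{h/2}[2]$ when $h$ is even. If $s$ is odd, each component of $G_{h/2}$ is $\cay(\Z_N,\{1,N/2\})\cong\Lambda_N$, and Theorem \ref{ladder} applies since $N\geq14$. If $s$ is even, each component is $\cay(\Z_{N/2},\{1,N/4\})$, whose double is $\cay(\Z_N,\{1,N/4,N/2-1\})$. Here $N/2-1$ is coprime to $N$, and Theorem \ref{ham}(a) applies to the other two differences. So the double splits into three $N$-cycles.
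\end{proof}

\section{Small values of $v/M$ and of $\alpha$}\label{small}

Lemma \ref{pure}(c) requires $h\geq4$, and Lemma \ref{core} always produces at least four $C_M$-factors. In this section we supply the cases that these limitations leave out, beginning with $h=1,2,3$.

\begin{lemma}\label{h1}
$K_{2M}\to(\alpha,M-1-\alpha)$ whenever $3\leq\alpha\leq M-1$.
\end{lemma}

\begin{proof}
From a Hamiltonian factorization of $K_M$, select $a=\lceil\alpha/2\rceil$ cycles including $\ci1$ and $\ci2$. Apply Lemma \ref{hagg}(a) to the others. Pair up the selected cycles, leaving out $\ci1$ if $a$ is odd, and apply Lemma \ref{pairs}(a) so that a split lift of $\ci2$ occurs.

If $a$ is even, we are done when $\alpha$ is even, and when $\alpha$ is odd we apply Lemma \ref{hagg}(b) to this lift. Let $a$ be odd. When $\alpha$ is even, apply Lemma \ref{fold}(b) to the edges $12$ and $34$ of $\ci1$, with $D$ in the lift of $\ci2$. When $\alpha$ is odd, take a split lift of $\ci1$ and apply Lemma \ref{hagg}(b) to the complementary lift.
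\end{proof}

\begin{lemma}\label{h2}
$K_{4M}\to(2M-1-\beta,\beta)$ whenever $0\leq\beta\leq2M-10$.
\end{lemma}

\begin{proof}
Here $h=2$. The graph $K_{2M}$ is the union of $Y=\ci{1,2}[h]\cup(\ci0\times K_h)$ and $\frac{M-5}{2}$ graphs $H[h]$, with $H$ a Hamiltonian cycle. By Lemma \ref{pure}(a), each $H[h]$ yields four factors of whichever kind we choose. It is therefore enough to prove that
\[
Y^+\to(8,1),\quad Y^+\to(6,3),\quad Y^+\to(9,0),\quad (Y\cup H[h])^+\to(11,2).
\]

Define three $C_M$-factors of $Y$ by
\begin{align*}
G_1&=(0_0,1_0,1_1,3_0,3_1,\ldots,(M-2)_0,(M-2)_1)\\
&\qquad\cup(0_1,2_0,2_1,4_0,4_1,\ldots,(M-1)_0,(M-1)_1),\\
G_2&=G_1+3_1,\\
G_3&=(0_0,0_1,1_1,2_0,4_1,5_0,6_0,\ldots,(M-1)_0)\\
&\qquad\cup(1_0,2_1,3_1,3_0,4_0,5_1,6_1,\ldots,(M-1)_1).
\end{align*}
The edges of $G_1$ are $j_0j_1$ for $j\neq0$, $j_1(j+2)_0$ for $j\neq M-1$, and $0_01_0$, $(M-1)_10_1$. Those of $G_2$ are $j_0j_1$ for $j\neq3$, $j_0(j+2)_1$ for $j\neq2$, and $3_14_1$, $2_03_0$. Hence the three factors cover each edge $j_0j_1$ twice, and cover two rows once: the row $\omega=(1,\ldots,1)$ on $\ci2$, and the row $\rho$ on $\ci1$ whose only non-zero entries are $\rho_1=\rho_4=1$.

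Each cycle of $G_1$ shares an edge $j_0j_1$ with each cycle of $G_2$, and each cycle of $G_3$ shares one with $G_1$ or $G_2$. So the six cycles are connected under linking. Any further cycle containing an edge of $\rho\cup\omega$ is linked to one of them.

Let $R_1$, $R_2$, $R_3$ be the rows on $\ci1$ that agree with $\rho$ exactly in position $1$, exactly in position $M-2$, and exactly in the remaining positions, respectively. They have sum $0$, and together with $\rho$ they cover $\ci1[h]$ twice.

\smallskip
\emph{The cases $(8,1)$ and $(6,3)$.} Take three rows on $\ci2$ whose non-zero entries occupy disjoint sets of $1$, $2$ and $M-3$ positions. The first is Hamiltonian and the others are $C_M$-factors. With the $G_i$ and the $R_i$, they form a connected double cover of $Y$. Lemmas \ref{signs} and \ref{hagg}(b) give $Y^+\to(8,1)$.

If we replace $R_1,R_2,R_3$ by the single row $\rho$, we obtain a connected double cover of $Y$ minus the row $\rho+(1,\ldots,1)$. This row is Hamiltonian, so Lemmas \ref{signs} and \ref{hagg} give $Y^+\to(6,3)$.

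\smallskip
\emph{The case $(9,0)$.} Once the $G_i$ and $R_i$ are taken, a double cover still needs the zero row $T$ on $\ci2$ and one copy of $\ci2[h]$. We regard the latter as the double of the cycle $\ci2$, and apply Lemma \ref{fold}(a) with $(p_1,p_2,p_3,p_4)=(0_0,2_0,1_1,3_1)$. The row $R_1$ contains the path $0_0,1_1,2_0,3_1$, and $R_2$ contains the path $0_0,1_1,2_1,3_0$. So we can cut $Z_1$ by a switch with $R_1$, and $Z_2$ by a switch with $R_2$. The result is a double cover of $Y$ by nine $C_M$-factors.

This cover is connected. Every cycle of the $R_i$ has kept an edge of $\rho$. Each of the four cycles produced by the cuts contains, at its copy of $c_0$, one edge of $\omega$ and one edge of $T$, and both cycles of $T$ are met in this way.

Let $D_1$ and $D_2$ be the cycles of $R_1$ and $R_2$ through $0_1$. They were not affected by the switches. They share the path $(M-1)_0,0_1,1_0$, and they lie on different levels in parts $2,\ldots,M-2$. Apply Lemma \ref{signs} with $C=D_1$. Then redistribute the eight edges over the common path so that the lifts of $D_1$ and $D_2$ both become folds at $0_1$. Their middle cuts use four distinct edges of $I_0$, so both can be made by switches with $I_0$. Hence $Y^+\to(9,0)$.

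\smallskip
\emph{The case $(11,2)$.} The row $(1,\ldots,1)$ on $H$ is Hamiltonian and gives two copies of $F$. Add two copies of the zero row on $H$ to the double cover just constructed. On each level, replace the cycle of $T$ and one copy of $H$ by a different Hamiltonian factorization of their union, using Theorem \ref{ham}(c). Each new cycle contains edges of $T$ and edges of $H$, so the enlarged cover is connected. We finish with $D_1$ and $D_2$ as before.
\end{proof}

\begin{lemma}\label{h3}
If $F$ is a $C_N$-factor, then $K_{6M}\to(3M-1-\beta,\beta)$ for $1\leq\beta\leq5$.
\end{lemma}

\begin{proof}
\emph{The cases $\beta=4,5$.} Split $K_{3M}$ into $\cay(\Z_M\times\Z_3,\{(1,0),(0,1)\})$, the graph $\ci1\times K_3$, and graphs $H[3]$ including $\ci2[3]$. The first has two Hamiltonian factors by Theorem \ref{ham}(a), and so gives four copies of $F$. The others give $C_M$-factors by Lemma \ref{pure}. This settles $\beta=4$.

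By the proof of Lemma \ref{pure}, one of the $C_M$-factors is a lift $X$ of a row on $\ci1$ with three cycles $D_0,D_1,D_2$. For $x=1,2$, take an edge $p_1p_2$ of $X$ over $D_x$ and an edge $p_3p_4$ of $X$ over $D_{x-1}$, with $p_j$ in part $j$. With their twins, this gives four disjoint quadruples. In the factorization of $\ci2[6]$, permute vertices within the parts so that the quadruples lie on four cycles of one factor. The four switches make $X$ a lift of a Hamiltonian cycle, and Lemma \ref{hagg}(b) gives $\beta=5$.

\smallskip
Now let $\beta\leq3$. If $N\mid2M$, apply Theorem \ref{Liu} and Lemma \ref{h1} to $K_{6M}=K_3[2M]\cup3K_{2M}$. Otherwise $N=6g$, where $g=\gcd(M,N)$ and $3\nmid\mu$.

\smallskip
\emph{The cases $\beta=2,3$, and $\beta=g=1$.} We take $\Z_M\times\Z_6$ as the vertex set of $K_{6M}$. The cycles
\[
\bigl(0_x,(-1)_{x+1},1_x,(-2)_{x+1},\ldots,(-q)_{x+1},q_x\bigr),\qquad x\in\Z_6,
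\]
form a $C_M$-factor. Its translates under $\Z_M$ cover all non-zero labels between consecutive levels, together with $\ci q$ on each level. On levels $x$ and $x+3$, place a $C_M$-factorization of $K_{2M}^*$ in which the two copies of $\ci q$ form a factor, and discard that factor. We are left with the label $0$ on the hexagon $(0,1,\ldots,5)$, and with all labels on the triangles $(0,2,4)$ and $(1,3,5)$.

The graph $K_3[M]$ over a triangle has a $C_M$-factorization, which settles $\beta=g=1$. By Lemma \ref{KM}, Theorem \ref{blow}(c) and the remark after it, we can instead remove $C_M$-factors from $K_3[M]$ so as to leave just the label $0$ on each edge. We can also leave just the labels $\pm d$, where $d=3$ if $M=9$ and $d=1$ otherwise. Translating each level $x$ by $\varphi(x)$, in these factors only, adds $\varphi(y)-\varphi(x)$ to the labels left on each arc $xy$ of the triangles.

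For $\beta=2$, leave the label $0$ and take $\varphi(5)=\mu$, with $\varphi=0$ elsewhere. The cycles $(0,1,2,4,3,5)$ and $(0,2,3,1,5,4)$ use all the remaining labels, and each has sum $\mu$.

For $\beta=3$, leave the labels $\pm d$ and use the cycles $(0,1,5,3,4,2)+2i$ for $i=0,1,2$. Each takes two consecutive steps in each triangle. Give the first step the label $d$ and the second the label $-d$, so that every remaining label is used once. With $\varphi(0)=\mu$, $\varphi(2)=-\mu$ and $\varphi=0$ elsewhere, the three sums become $\mu$, $-2\mu$, $\mu$.

All these sums have order $g$, so the cycles give $C_N$-factors.

\smallskip
\emph{The case $\beta=1$, $g\geq3$.} Take a $C_M$-factorization of $K_3[2M]$, with vertex classes $U_0,U_1,U_2$. Each factor has six cycles, and has $2M>12$ edges between any two classes. So some cycle has three edges between $U_0$ and $U_1$, two of which it traverses in the same direction. A switch can replace these by an edge $e_1$ inside $U_0$ and an edge $f_1$ inside $U_1$ without changing the vertex set of the cycle.

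Let $W$ consist of one end of $e_1$ if $M=7$, and of both ends otherwise. The other $2M-1$ factors contain at least $2M(2M-|W|-1)>12(2M-1)$ edges between $U_0\setminus W$ and $U_2$. So one of them likewise provides an edge $e_2$ inside $U_0\setminus W$ and an edge $f_2$ inside $U_2$.

By Lemma \ref{h1}, factorize the complete graph on each $U_i$ into $C_M$-factors, a $1$-factor, and one $2$-factor made of $N$-cycles and the following short cycles. If $\mu\equiv1\pmod3$, each $U_i$ has one $2g$-cycle. If $\mu\equiv2\pmod 3$, then $U_0$ has two $2g$-cycles, and $U_1$ and $U_2$ have one $4g$-cycle each; here $M>7$, so $e_1$ and $e_2$ are disjoint. Name the vertices so that $e_1,e_2,f_1,f_2$ lie on short cycles and every short cycle contains one of them. The two switches merge the short cycles into $N$-cycles.
\end{proof}

\begin{lemma}\label{alpha}
If $F$ is a $C_N$-factor and $1\leq\alpha\leq3$, then $K_v\to(\alpha,Mh-1-\alpha)$.
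\end{lemma}

\begin{proof}
Let $L=\mathrm{lcm}(M,N)$ and $v=tL$. If $t\geq2$, then $K_t[L]$ has a $C_N$-factorization by Theorem \ref{Liu}. Since $K_v=K_t[L]\cup tK_L$, we may assume that $v=L$. Then $N=gn$, where $g=\gcd(M,N)$.

\smallskip
\emph{Case 1: $g=M$.} Here $F$ is a Hamiltonian cycle. Let $H_1,\ldots,H_q$ be a Hamiltonian factorization of $K_M$. By Theorem \ref{blow}(b), the graphs $H_i[n]$ with $i\geq2$ factorize into $\alpha-1$ $C_M$-factors and Hamiltonian cycles. Lemma \ref{pure}(b) deals with $(H_1\times K_h)[2]$, and the straight lift of $hH_1$ is the last $C_M$-factor.

We are left with the crossed lift of $hH_1$, which has one $2M$-cycle over each level $x$, and with a copy of $K_n$ in each part. By Walecki's construction, $K_n$ decomposes into $h$ Hamiltonian paths whose ends partition its vertices. Arrange that in every part, path $x$ joins the two twins over level $x$. The $M$ copies of path $x$, with alternate edges of the $2M$-cycle over level $x$, form a Hamiltonian cycle. The unused edges form a $1$-factor.

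\smallskip
\emph{Case 2: $1<g<M$.} The graph $B_g[n]$ and the edges inside the parts form $\mu K_N$. By Theorem \ref{OP}, $\mu K_N-I$ has a $C_N$-factorization for any $1$-factor $I$ of $\mu K_N$. Take a Hamiltonian factorization of $K_M-B_g$ containing $\ci1$ and $\ci2$. By Lemma \ref{pure}, all other edges can be put into $C_N$-factors, except for those of $G[2]$, where $G=h\ci1$ if $\alpha\leq2$ and $G=h\ci{1,2}$ if $\alpha=3$. It remains to choose $I$ and factorize $G[2]\cup I$.

Let $\alpha=2$. On each level, split $\ci1[2]$ into two folds at $0$. Cut one at $q$ and the other at $q-\mu\geq1$. The new edges join parts that are congruent modulo $\mu$, and they form a matching since $\mu\geq3$. Choose $I$ to contain this matching, and make the cuts by switches with $I$.

Let $\alpha\in\{1,3\}$. Then $G[2]$ consists of $\alpha$ $C_M$-factors and a lift $X$ of $h\ci1$; for $\alpha=3$ this is Lemma \ref{pairs}(a). Delete from $X$ the edges between parts $ig-1$ and $ig$, for all $i$. Each run of parts $ig,\ldots,ig+g-1$ is now spanned by $n$ paths. Suitable perfect matchings in its first and last parts join these paths into one $N$-cycle. Choose $I$ to contain these matchings. Then the cubic graph $X\cup I$ contains a $C_N$-factor, as required.

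\smallskip
\emph{Case 3: $g=1$.} We take $\Z_M\times\Z_N$ as the vertex set of $K_v$. A Hamiltonian cycle on the levels with label sum $0$ gives a $C_N$-factor.

In the standard rotational $1$-factorization $J_0,\ldots,J_{N-2}$ of $K_N$, the union $J_i\cup J_k$ is Hamiltonian whenever $i-k$ is coprime to $N-1$. So $J_0,J_1,J_2$ form Hamiltonian cycles in pairs, and $K_N-J_0$ has a Hamiltonian factorization $\mathcal Q$ containing $Q=J_1\cup J_2$. We prove two claims.

\smallskip
(i) \emph{For each Hamiltonian cycle $H$ of $K_M$, the graph $(H\times K_N)\cup(\ci0\times(J_0\cup Q))$ factorizes into $C_N$-factors and a $1$-factor.}

We may assume that $H=\ci1$. Lemma \ref{pure}(b) deals with $H\times(K_N-J_0)$. This leaves the labels $0,\pm1$ on $J_0$ and the label $0$ on $Q$. Direct the edges of $J_0$ along the cycle $J_0\cup J_1$, and let $\delta_e=\pm1$ record the direction in which $J_0\cup J_2$ traverses $e\in J_0$. We need distinct labels $a_e,b_e\in\{0,\pm1\}$ with $\sum a_e=\sum\delta_eb_e=0$. Partition $J_0$ into pairs and at most one triple. On a pair $(e,f)$ take $a=(0,0)$ and $b=(\delta_e,-\delta_f)$. On a triple $(e,f,k)$ take $a=(1,-1,0)$ and $b=(0,1,-\delta_f\delta_k)$. We obtain two $C_N$-factors, and the unused labels on $J_0$ form a $1$-factor.

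\smallskip
(ii) \emph{For each Hamiltonian cycle $Q'$ of $K_N$, the graph $(\ci{1,2}\times K_N)\cup(\ci0\times Q')$ has a $C_N$-factorization. If $N=4$, so does $\ci{1,2}\times K_N$.}

By symmetry, we may assume that $Q'=Q$. The labels $\pm c$ on a Hamiltonian cycle give two $C_N$-factors, by alternating the signs. Use this with $c=1$ on $J_0\cup J_1$, with $c=2$ on $J_0\cup J_2$, and with both values on the cycles of $\mathcal Q$ other than $Q$. The labels $0,\pm2$ on $J_1$ and $0,\pm1$ on $J_2$ remain, and we distribute them among three copies of $Q$. Partition each of $J_1$ and $J_2$ into pairs and at most one triple. On a pair, give the three copies the labels $(0,0)$, $(c,-c)$, $(-c,c)$. On a triple, give them the cyclic shifts of $(0,c,-c)$. All three sums are $0$. If $N=4$, the first copy is exactly $\ci0\times Q$ and can be omitted.

\smallskip
Now take a Hamiltonian factorization of $K_M$ containing $\ci1$, $\ci2$ and a third cycle $H$. For $\alpha=1$, use the $C_M$-factor consisting of the copies of $H$ on the levels, and apply (i). For $\alpha=2$, use the copies of $\ci1$ and $\ci2$ on the levels, and apply (ii) with $Q'=Q$. For $\alpha=3$ do both, but with $Q'\in\mathcal Q\setminus\{Q\}$, or with the second statement of (ii) if $N=4$. The other cycles of $K_M$ are handled by Lemma \ref{pure}(a). Each unused cycle of $\mathcal Q$, with label $0$, is a $C_N$-factor. For $\alpha=2$, the $1$-factor is $\ci0\times J_0$.
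\end{proof}

\section{Determining $\HWP(v;M,N)$}\label{final}

We can now put the pieces together.

\medskip
\noindent\textbf{Theorem \ref{main}.}
\emph{Let $M\geq7$ be odd, let $N\geq4$ be even, and let $v,\alpha,\beta$ be positive integers. Then $(\alpha,\beta)\in\HWP(v;M,N)$ if and only if $M\mid v$, $N\mid v$ and $\alpha+\beta=\frac{v-2}{2}$.}

\begin{proof}
Necessity is \eqref{nec}. For sufficiency, write $v=2Mh$ and $k=Mh-1=\alpha+\beta$, and let $F$ be a $C_N$-factor. By Lemmas \ref{h1} and \ref{alpha}, we may assume that $h\geq2$ and $\beta\leq k-4$.

For a divisor $g<M$ of $M$, Lemma \ref{KM} splits $K_v$ into the graph $Y^+$ of Lemma \ref{core}, the graphs
\[
(\ci0\times K_h)[2],\qquad(\ci2\times K_h)[2],\qquad(\ci4\times K_h)[2],\qquad B_g[h][2],
\]
and $\frac{M-g}{2}-3$ graphs $H[h][2]$, with $H$ a Hamiltonian cycle.

Call a piece \emph{flexible} if Lemma \ref{pure} gives it both a $C_M$-factorization and a factorization into copies of $F$. A flexible piece has at most $2h$ factors, while $Y^+$ supplies any number of copies of $F$ from $0$ to $2h$. So once the other pieces have been factorized, we can change the flexible pieces one at a time and obtain every value of $\beta$ between the two extremes. We do this in three ways.

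\smallskip
(A) Let $h\geq4$ and take $g=1$. Apply Lemma \ref{pure}(c) to $(\ci{0,2,4}\times K_h)[2]$. The $\frac{M-7}{2}$ graphs $H[h][2]$ are flexible, and we obtain
\[
0\leq\beta\leq(M-5)h.
\]

(B) Let $M\nmid N$ and take $g=\gcd(M,N)$. The pieces $(\ci0\times K_h)[2]$ and $B_g[h][2]$ form $\mu K^*_{2gh}$. As $N\mid2gh$, Theorem \ref{OP} factorizes this graph into $gh-1$ copies of $F$. If $h\geq3$, all other pieces except $Y^+$ are flexible, and we obtain
\[
gh-1\leq\beta\leq k-4.
\]

(C) Let $M\mid N$ or let $h$ be odd, and take $g=1$. By Lemma \ref{absorb}, $(\ci{0,2}\times K_h)[2]$ supplies $3h-1-2a$ copies of $F$, for any odd positive $a\leq\lceil h/2\rceil$. These numbers go up in steps of $4$. The least is at most $2h+1$, and the greatest is $3h-3$, which accounts for all the factors of this piece. If $h\geq3$, the other pieces except $Y^+$ are flexible, and we obtain
\[
\min(2h+1,\,3h-3)\leq\beta\leq k-4.
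\]

Suppose that $h\geq4$. Every divisor $g<M$ of $M$ satisfies $g\leq M-5$, and $2h\leq(M-5)h$. So (A) and (B) cover all values of $\beta$ when $M\nmid N$, and (A) and (C) do so when $M\mid N$.

If $h=3$, then (C) covers $\beta\geq6$ and Lemma \ref{h3} covers $\beta\leq5$.

If $h=2$, we start as in (B), or as in (C) with $a=1$, and use Lemma \ref{pure} to fill all remaining pieces other than $Y^+$ with copies of $F$. This covers $k-8\leq\beta\leq k-4$. Lemma \ref{h2} covers $\beta\leq2M-10=k-9$.
\end{proof}

When $h$ is odd, constructions (A) and (C) do not use the cycle lengths of $F$, and neither does Lemma \ref{h1}. The proof therefore also gives a result on non-uniform factors.

\begin{cor}
Let $M\geq7$ be an odd divisor of $v$, where $v\equiv2\pmod4$ and $v\neq6M$. Let $F$ be any bipartite $2$-regular graph of order $v$. Then $K_v^*$ factorizes into $\alpha$ $C_M$-factors and $\beta$ copies of $F$ whenever $\alpha\geq4$, $\beta\geq0$ and $\alpha+\beta=\frac{v-2}{2}$.
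\end{cor}

\end{document}
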